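\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Integral Bases for Representations of Odd Degree of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

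\section*{Introduction}

Let $G$ be a finite group of exponent $n$, and let $\zeta_{n}$ be a primitive $n$th root of unity. By a theorem of Brauer \cite{Br}, every complex representation of $G$ can be written with matrices over $\Q(\zeta_{n})$. The ring $\Z[\zeta_{n}]$ is rarely principal, so it does not follow that the entries can be made integral. Whether they always can is the integral form of Brauer's theorem. Questions of this kind go back to Burnside and Schur, and to our knowledge this one is still open.

Cliff, Ritter, and Weiss \cite{CRW} gave a positive answer for solvable groups. Knapp and Schmid \cite{KS} reduced the general question to one about quasisimple groups, and used Iwasawa theory to obtain a qualitative statement over larger cyclotomic rings. Riese \cite{Ri} studied the groups $\operatorname{SL}_{2}(q)$. For Weil representations, integral bases were constructed by Wang \cite{Wan} and by Candelori and Patel \cite{CP} in prime level, and by Zemel \cite{Ze} for every discriminant form. These constructions depend on explicit formulae for the action, which most representations do not have.

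\smallskip

In this paper we treat all the irreducible representations of odd degree, of all finite groups. Theorem \ref{main} below states that there is an \emph{absolute} constant $c$ such that every such representation can be written over $\Z[\zeta_{N}]$ for $N=\operatorname{lcm}(c,n)$. If $G$ has no sporadic composition factor, then one can take $c=4$. For such a group the ring $\Z[\zeta_{|G|}]$ therefore always suffices, and so does Brauer's ring $\Z[\zeta_{n}]$ whenever $G$ has an element of order 4. The proof uses the classification of the finite simple groups.

This is not a complete answer to the question. Representations of even degree are not covered, and we do not know whether the constant can be removed.

\smallskip

The obstruction to an integral basis in degree $d$ is the Steinitz class of an invariant lattice, modulo $d$th powers. For groups of Lie type it lies in the class groups of arbitrarily large cyclotomic fields, and we show that it vanishes without using any information about these groups. The idea is as follows. If an automorphism takes the representation to its dual, then the square of the Steinitz class is the class of a discriminant ideal. When $d$ is odd it thus suffices to find a lattice whose discriminant has the same valuation modulo $d$ at all the primes above each rational prime. In the defining characteristic we use ramification to place a lattice halfway between another lattice and its dual. At the other primes we show that Galois conjugate representations span isomorphic local orders, and compare canonical chains of lattices for them. These chains are also preserved by outer automorphisms, which allows us to pass from quasisimple groups to arbitrary ones.

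Several ingredients have earlier sources. The reduction to quasisimple groups follows the strategy of \cite{CRW} and \cite{KS}, though we prove the version that we need. The isomorphisms of orders come from the Morita equivalences of \cite{BR} and \cite{BDR}, which Farrell and Kessar \cite{FK} have used for comparing Galois conjugate blocks. Lemma \ref{twist} is closely related to the Galois equivariance of the Jordan decomposition from \cite{SV}.

\smallskip

There are 5 sections. Section \ref{Chains} constructs the canonical chains and the lattices that are stable under normalizers, and Section \ref{Dual} proves the criterion based on duality. Section \ref{Lie} collects properties of characters of odd degree in groups of Lie type, and Section \ref{Orders} compares their orders and settles these groups. Section \ref{General} deals with the other quasisimple groups and proves the main theorem.

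\section{Lattices and Central Chains \label{Chains}}

Throughout, $N$ is an even positive integer, $K:=\Q(\zeta_{N})$, and $R:=\Z[\zeta_{N}]$. The roots of unity of $K$ thus form the group $\mu_{N}$. The letter $V$ denotes a vector space over $K$ of \emph{odd} dimension $d$.

A full lattice $L$ in a $d$-dimensional space over a number field $K_{0}$ is free if and only if its Steinitz class, namely the class of $\bigwedge^{d}L$, is trivial. We write $\st(L)$ for the image of this class in $\Cl(K_{0})/\Cl(K_{0})^{d}$. Multiplying $L$ by an ideal $\mathfrak{a}$ multiplies its Steinitz class by $\mathfrak{a}^{d}$. Hence a group preserves a free lattice as soon as it preserves a lattice with $\st(L)=1$.

For a finite absolutely irreducible subgroup $E$ of $\GL(V)$ we set
\[\cN(E):=\big\{x\in\GL(V)\;\big|\;xEx^{-1}=E,\ \det x\in\mu_{N}\big\}.\]
We call $E$ \emph{strongly integral} if $\cN(E)$ preserves a free $R$-lattice in $V$.

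\smallskip

We first work locally. Let $k$ be a finite extension of $\Q_{r}$ for a prime $r$, with ring of integers $\cO$ and normalized valuation $v$. Let $\breve{k}$ be the completion of its maximal unramified extension, with ring of integers $\breve{\cO}$. Take a $k$-space $U$ of dimension $d$, and fix an identification of $\bigwedge^{d}U$ with $k$. The \emph{volume} of a lattice $L$ is the valuation $\vol(L)\in\Z$ of $\bigwedge^{d}L$, so that $\vol(xL)=\vol(L)+v(\det x)$. A \emph{chain} is a non-empty set of lattices that is totally ordered by inclusion and stable under $k^{\times}$. A member of a chain is determined by its volume.

The chains in $U\otimes\breve{k}$ are the simplices of the Bruhat--Tits building of its projective linear group. This building is a complete CAT(0) space, so every non-empty bounded subset has a unique circumcenter (see Chapter 11 of \cite{AB}). Let $E\subseteq\GL(U)$ be finite and absolutely irreducible. Its $\breve{\cO}$-span is an order of full rank in $\End(U\otimes\breve{k})$, and thus the classes of the $E$-stable lattices form a bounded set. Consider the simplex whose interior contains the circumcenter of this set. The Frobenius automorphism of $\breve{k}/k$ preserves this chain as well as the volumes, so it fixes every member. By unramified descent the chain comes from a chain in $U$, which we call the \emph{central chain} of $E$.

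\begin{lem}
The central chain has the following properties.
\begin{enumerate}[$(i)$]
\item It is preserved by every $x\in\GL(U)$ that normalizes $E$. If $\det x$ is a unit, then $x$ fixes each member.
\item Let $b$ be a non-degenerate bilinear form with $b(g\xi,\iota(g)\eta)=b(\xi,\eta)$ for $g\in E$, where $\iota\in\operatorname{Aut}E$. Then the chain is preserved by $L\mapsto L^{\#}:=\{\eta\,|\,b(L,\eta)\subseteq\cO\}$.
\item If the $\breve{\cO}$-spans of two such groups are isomorphic as $\breve{\cO}$-algebras, then the sets of volumes of their central chains are translates of one another.
\item If $r$ does not divide $|E|$, then the $E$-stable lattices form a single homothety class, which is the central chain.
\end{enumerate} \label{central}
\end{lem}

\begin{proof}
The maps in $(i)$ and $(ii)$ induce simplicial isometries of the building that permute the $E$-stable lattices, so they fix the circumcenter. An element of unit determinant also preserves volumes. In $(iii)$, the Skolem--Noether Theorem shows that the isomorphism is induced by a linear isomorphism over $\breve{k}$. The latter identifies the two bounded sets, and shifts volumes by a constant. In $(iv)$ the span of $E$ is a maximal order.
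\end{proof}

\smallskip

We return to $E\subseteq\GL(V)$, and assume that $V=V_{0}\otimes_{K_{0}}K$ for an $E$-stable space $V_{0}$ over a subfield $K_{0}$. Elements of $\cN(E)$ need not be defined over $K_{0}$, and they may shift the central chains of $V_{0}$. The next lemma corrects for this. We measure all the volumes using one generator of $\bigwedge^{d}V_{0}$.

\begin{lem}
Let $\fP$ be a prime of $K$ lying over the prime $\fp$ of $K_{0}$, with ramification index $e$. Then $e$ has an odd divisor $w$ with the following property. For any members $L_{1},\ldots,L_{e/w}$ of the central chain of $V_{0}$ at $\fp$, there is an $\cN(E)$-stable lattice $M$ in $V\otimes K_{\fP}$ with
\[\vol(M)\equiv w\sum_{j=1}^{e/w}\vol(L_{j})\pmod{d}.\] \label{interp}
\end{lem}

\begin{proof}
Every $x\in\cN(E)$ normalizes the $K_{0}$-span $\End(V_{0})$ of $E$. Hence $x=\gamma y$ with $\gamma\in K^{\times}$ and $y\in\GL(V_{0})$, and we have
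\begin{equation}
d\,v_{\fP}(\gamma)+e\,v_{\fp}(\det y)=0. \label{shift}
\end{equation}
The integer $d$ and all the numbers $v_{\fp}(\det y)$ generate a group $\frac{d}{w}\Z$. Then $w$ divides $d$ and is thus odd, and it divides $e$ by Equation \eqref{shift}.

Let $S$ be the set of volumes of the central chain, and write $L(a)$ for the member of volume $a\in S$. By Lemma \ref{central} we have $yL(a)=L\big(a+v_{\fp}(\det y)\big)$, so that $S$ is invariant under $\frac{d}{w}\Z$. Translate each $\vol(L_{j})$ by this group into the interval $\big[0,\frac{d}{w}\big)$, and order the results as $a_{1}\leq\ldots\leq a_{e/w}$. The rule $a_{j+e/w}=a_{j}+\frac{d}{w}$ extends them to a non-decreasing sequence $\{a_{j}\}_{j\in\Z}$ in $S$. With $\Pi$ a uniformizer at $\fP$, we set
\[M:=\sum_{j\in\Z}\Pi^{-j}R_{\fP}L(a_{j}).\]
The summands depend only on $j$ modulo $e$, so $M$ is a lattice. If $v_{\fp}(\det y)=h\frac{d}{w}$, then Equation \eqref{shift} shows that $x$ takes the $j$th summand to the one of index $j+h\frac{e}{w}$. Thus $M$ is stable under $\cN(E)$.

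By refining the chain to a maximal one, we find a basis $f_{0},\ldots,f_{d-1}$ spanning a lattice of volume 0 such that $L(a)=\bigoplus_{i}\fp^{\lfloor(a+i)/d\rfloor}f_{i}$. Fix $i$, and put $n_{j}:=\big\lfloor\frac{a_{j}+i}{d}\big\rfloor$. The exponent of $\fP$ in front of $f_{i}$ in $M$ is the minimum of $en_{j}-j$. Since $n_{j}$ is non-decreasing and $n_{j+e}=n_{j}+1$, the numbers $en_{j}-j$ for $1\leq j\leq e$ are $e$ consecutive integers. Comparing with their mean, we see that their minimum is $\sum_{j=1}^{e}n_{j}-e$. Summing over $i$ gives
\[\vol(M)=\sum_{j=1}^{e}a_{j}-de=w\sum_{j=1}^{e/w}a_{j}+d\cdot\frac{e}{w}\cdot\frac{w-1}{2}-de,\]
and the congruence follows because $w$ is odd.
\end{proof}

We call a lattice in $V_{0}$ \emph{central} if it belongs to the central chain at every prime. By Lemma \ref{central}, one obtains a central lattice from any $E$-stable lattice by changing it at the primes dividing $|E|$.

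\begin{prop}
If $V_{0}$ has a central lattice $L$ such that $\st(L)$ has trivial image in $\Cl(K)/\Cl(K)^{d}$, then $E$ is strongly integral. In particular this holds when the class number of $K_{0}$ is prime to $d$. \label{descent}
\end{prop}

\begin{proof}
At every prime dividing $|E|$, apply Lemma \ref{interp} with all the $L_{j}$ equal to the completion of $L$. At the other primes keep the completion of $RL$, which is $\cN(E)$-stable by Lemma \ref{central}. The resulting lattice is $\cN(E)$-stable, and its local volumes are congruent modulo $d$ to those of $RL$.
\end{proof}

\begin{cor}
If $E$ is an extraspecial group of odd prime exponent $r$, then it is strongly integral. \label{Heis}
\end{cor}

\begin{proof}
The representation is monomial over $K_{0}=\Q(\zeta_{r})$, so $E$ preserves a free lattice over $\Z[\zeta_{r}]$. We make this lattice central by changing it at the unique prime above $r$. As this prime is principal, the lattice remains free.
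\end{proof}

The Weil representation of a discriminant form of odd prime level $r$ takes values in $\cN(E)$ for such a group $E$. Thus Corollary \ref{Heis} recovers the existence of an integral basis in the basic case of \cite{Ze}, though not the explicit basis given there.

\section{Representations with a Twisted Duality \label{Dual}}

Let $\chi$ be the character of $E\subseteq\GL(V)$. For $u\in\widehat{\Z}^{\times}$ we write $\sigma_{u}$ for the automorphism of $\Q^{\mathrm{ab}}$ that raises the roots of unity to the power $u$. The inertia group at a prime $r$ corresponds to $\Z_{r}^{\times}$.

We say that two primes of $K$ above $r$ are \emph{equivalent} if the sets of volumes of the central chains at these primes are translates of one another. Let $\Gamma_{r}$ be the group of those $u\in\widehat{\Z}^{\times}$ for which $\sigma_{u}\fP$ is equivalent to $\fP$ for every $\fP$ above $r$.

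\begin{lem}
The group $\Gamma_{r}$ contains $\Z_{r}^{\times}$. It contains $u$ if, for every $\fP$ above $r$, the images of the group algebra $\breve{R}_{\fP}E$ in the representations with characters $\chi$ and $\chi^{\sigma_{u}}$ are isomorphic $\breve{R}_{\fP}$-algebras. In particular it contains $u$ if $\chi^{\sigma_{u}}=\chi\circ\alpha$ for some $\alpha\in\operatorname{Aut}E$. \label{Gamma}
\end{lem}

\begin{proof}
The inertia group fixes every $\fP$. Next, the natural semi-linear map from $V$ to its $\sigma_{u}$-conjugate takes the central chain at $\sigma_{u}^{-1}\fP$ to the central chain at $\fP$. The other assertions thus follow from part $(iii)$ of Lemma \ref{central}.
\end{proof}

\begin{prop}
Assume that $\overline{\chi}=\chi\circ\iota$ for some $\iota\in\operatorname{Aut}E$, and that every prime $r$ dividing $|E|$ satisfies one of the following conditions:
\begin{enumerate}[$(a)$]
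\item The ramification index of $K/\Q(\chi)$ at the primes above $r$ is even.
\item We have $\Gamma_{r}=\widehat{\Z}^{\times}$.
\end{enumerate}
Then $E$ is strongly integral. \label{crit}
\end{prop}

\begin{proof}
Set $K_{0}:=\Q(\chi)$. The map $g\mapsto\iota(g)^{-1}$ induces a $K_{0}$-linear anti-automorphism of the simple component of $K_{0}E$ belonging to $\chi$. The Brauer class of this component is thus killed by 2, and it is also killed by $d$. Hence $V$ has a model $V_{0}$ over $K_{0}$. Comparing characters shows that $V_{0}$ carries a form $b$ as in part $(ii)$ of Lemma \ref{central}.

For a lattice $L$, let $\mathfrak{d}(L)$ be the fractional ideal generated by the determinants $\det\big(b(\xi_{i},\eta_{j})\big)_{i,j=1}^{d}$ with $\xi_{i}$ and $\eta_{j}$ in $L$. Its class is the square of the Steinitz class. Locally, its valuation $\delta(L)$ equals $2\vol(L)$ plus the valuation of a fixed element of $K_{0}^{\times}$, and passing to a dual basis gives
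\begin{equation}
\delta(L^{\#})=-\delta(L). \label{dualdisc}
\end{equation}
We claim that for every prime $r$ there is an integer $t_{r}$ such that at each $\fP$ above $r$ some $\cN(E)$-stable lattice satisfies $\delta\equiv t_{r}\pmod{d}$.

If $r$ does not divide $|E|$, then $L^{\#}$ is homothetic to $L$ for every $E$-stable $L$. Equation \eqref{dualdisc} then gives $\delta(L)\equiv0\pmod{d}$, and we take $t_{r}=0$.

In case $(a)$ the number $e/w$ from Lemma \ref{interp} is even. We apply that lemma with half of the $L_{j}$ equal to one member $L$ of the central chain, and the other half equal to $L^{\#}$. This gives $\delta(M)\equiv w\sum_{j}\delta(L_{j})=0\pmod{d}$, and again $t_{r}=0$.

In case $(b)$, let $D_{\fP}\subseteq\Z/d\Z$ be the set of values of $\delta$ on the central chain of $V$ at $\fP$. The members of this chain are $\cN(E)$-stable, and $D_{\fP}=-D_{\fP}$ by Lemma \ref{central} and Equation \eqref{dualdisc}. For another prime $\fP'$ above $r$ we have $D_{\fP'}=D_{\fP}+h$ for some $h$. Both sets are symmetric, so that $D_{\fP}+2h=D_{\fP}$. As $d$ is odd, this implies $D_{\fP}+h=D_{\fP}$. Hence $D_{\fP}$ is independent of $\fP$, and any of its elements can serve as $t_{r}$.

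The claim yields a global $\cN(E)$-stable lattice $M$ such that $\mathfrak{d}(M)$ equals $\prod_{r}\big(\prod_{\fP|r}\fP\big)^{t_{r}}$ times a $d$th power. The ideal $\prod_{\fP|r}\fP$ is principal: It is generated by $1-\zeta_{r^{a}}$ if $r^{a}>1$ is the exact power of $r$ dividing $N$, and by $r$ otherwise. Therefore $\st(M)^{2}=1$, and $\st(M)=1$ since $d$ is odd.
\end{proof}

\begin{cor}
If every Galois conjugate of $\chi$ has the form $\chi\circ\alpha$ with $\alpha\in\operatorname{Aut}E$, then $E$ is strongly integral. This applies when $E$ is an alternating group. \label{autconj}
\end{cor}

Indeed, condition $(b)$ holds at every prime by Lemma \ref{Gamma}. The last assertion follows from the rationality of the characters of the symmetric groups.

\section{Characters of Odd Degree in Groups of Lie Type \label{Lie}}

Let $\bG$ be a simple, simply connected algebraic group in characteristic $p$, with a Steinberg endomorphism $F$. We assume that $G:=\bG^{F}$ is perfect and not of type ${}^{2}G_{2}$. Fix a regular embedding $\bG\subseteq\widetilde{\bG}$ into a group with connected center, with $\widetilde{\bG}=\bG$ for type $E_{8}$ and for the Suzuki and Ree groups. Given an $F$-stable Levi subgroup $\bL$ of $\bG$, possibly $\bG$ itself, we set $\widetilde{\bL}:=\bL Z(\widetilde{\bG})$. In this section and the next we write $L$, $\widetilde{L}$, and $\widetilde{G}$ for the groups of $F$-fixed points, and a star denotes the dual group. For a semisimple element $x\in\bL^{*}$, we denote the component group of its centralizer by $A_{\bL}(x)$.

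We recall Lusztig's Jordan decomposition (see \cite{Lu}, and Section 2.6 of \cite{GM}). Let $\pi$ be an irreducible character of $L$ in the rational series of $x\in\bL^{*F}$. It lies under a character $\widetilde{\pi}$ of $\widetilde{L}$ in the series of a lift $\widetilde{x}$ of $x$. The restriction of $\widetilde{\pi}$ to $L$ is the sum of the distinct $\widetilde{L}$-conjugates of $\pi$, and their number divides $|A_{\bL}(x)^{F}|$. The series of $\widetilde{x}$ is in bijection with the unipotent characters of $C_{\bL^{*}}^{\circ}(x)^{F}$, in a way that preserves the multiplicities in the Deligne--Lusztig characters $R_{\bT}^{\theta}$ up to a fixed sign. If $\widetilde{\pi}$ corresponds to $\nu$ then $\widetilde{\pi}(1)=[\bL^{*F}:C_{\bL^{*}}^{\circ}(x)^{F}]_{p'}\nu(1)$. It follows that
\begin{equation}
[\bL^{*F}:C_{\bL^{*}}(x)^{F}]_{p'}\cdot\nu(1)\quad\text{divides}\quad\pi(1). \label{Jordan}
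\end{equation}

\begin{lem}
If $\pi$ has odd degree, then no other irreducible character of $\widetilde{L}$ has the same multiplicities as $\widetilde{\pi}$ in all the Deligne--Lusztig characters. \label{rigid}
\end{lem}

\begin{proof}
It suffices to prove this for $\nu$, whose degree is odd by Equation \eqref{Jordan}. Consider first a simple group with a Frobenius endomorphism. By Lusztig's classification (see Section 6 of \cite{DM}), a unipotent character is determined by these multiplicities, with two kinds of exceptions. These are the characters with non-real Frobenius eigenvalue, and the principal series characters of $E_{7}$ and $E_{8}$ attached to Weyl group characters of degrees 512 and 4096. The tables in Section 13.9 of \cite{Ca} show that all of them have even degree, over every finite field. In the groups ${}^{2}B_{2}$ and ${}^{2}F_{4}$ over fields with at least 8 elements, the same tables show that only the trivial unipotent character has odd degree, and it is a uniform function.

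In general $\nu$ is a tensor product over the $F$-simple factors. A character with the same multiplicities has, in each factor, multiplicities that are proportional to those of $\nu$, and the ratio is positive by comparing degrees. In a classical factor the ratio is 1, because the uniform projections of the members of one family have equal norms. There is at most one other factor, so the ratio is 1 there as well, and the previous paragraph applies.
\end{proof}

Recall that $(R_{\bT}^{\theta})^{\sigma_{u}}=R_{\bT}^{\theta^{u}}$, and that every element of $Z(\bL^{*})^{F}$ defines a linear character of $L$ by duality.

\begin{lem}
Assume that $\pi$ has odd degree, and take $u\in\widehat{\Z}^{\times}$ with $x^{u-1}\in Z(\bL^{*})$. Let $\lambda$ be the linear character of $L$ defined by $x^{u-1}$. Then $\pi^{\sigma_{u}}=\lambda\pi^{g}$ for some $g\in\widetilde{L}$. \label{twist}
\end{lem}

\begin{proof}
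The element $\widetilde{x}^{u-1}$ is central in $\widetilde{\bL}^{*}$, and it defines an extension $\widetilde{\lambda}$ of $\lambda$ to $\widetilde{L}$. Every pair $(\bT,\theta)$ in the series of $\widetilde{x}$ satisfies $\theta^{u}=\widetilde{\lambda}\theta$. Hence $\widetilde{\lambda}^{-1}\widetilde{\pi}^{\sigma_{u}}$ has the same multiplicities as $\widetilde{\pi}$, and they are equal by Lemma \ref{rigid}. Now restrict to $L$.
\end{proof}

\begin{lem}
Let $\mathbf{H}$ be a connected reductive group with a Steinberg endomorphism $F$. Let $\alpha$ be a bijective endomorphism of $\mathbf{H}$ that commutes with $F$ and acts on one $F$-stable maximal torus $\bT_{0}$ by $t\mapsto t^{a}$. Then for every $F$-stable maximal torus $\bT$ there is $h\in\mathbf{H}^{F}$ with $\alpha(t)=ht^{a}h^{-1}$ for all $t\in\bT$. Consequently $R_{\bT}^{\theta}\circ\alpha=R_{\bT}^{\theta^{a}}$. \label{power}
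\end{lem}

\begin{proof}
Write $\bT=g\bT_{0}g^{-1}$, so that $z:=g^{-1}F(g)$ normalizes $\bT_{0}$. As $\alpha$ acts trivially on the Weyl group, we have $\alpha(z)\in z\bT_{0}$. Lang's Theorem in $\bT_{0}$ thus gives $g'\in\alpha(g)\bT_{0}$ with $g'^{-1}F(g')=z$. Then $h:=g'g^{-1}$ is fixed by $F$ and has the required property.
\end{proof}

From now on $\chi$ is an irreducible character of $G$ of odd degree, in the series of $x\in\bG^{*F}$.

\begin{cor}
There is an automorphism $\iota$ of $G$ with $\chi\circ\iota=\overline{\chi}$. If $\bG$ has type $E_{8}$ and $p=2$, then there is also an automorphism $\alpha$ with $\chi\circ\alpha=\chi^{\sigma_{u}}$ for some $u\equiv2\pmod{5}$. \label{Chev}
\end{cor}

\begin{proof}
Choose an $F$-stable pinning of $\widetilde{\bG}$, and let $w_{0}$ be the longest element of the Weyl group. The pinned automorphism inducing $-w_{0}$ on the root datum commutes with $F$. Composing it with conjugation by an $F$-fixed representative of $w_{0}$ gives an automorphism as in Lemma \ref{power}, with $a=-1$. By Lemma \ref{rigid} it takes $\widetilde{\chi}$ to its complex conjugate. Hence it takes $\chi$ to a $\widetilde{G}$-conjugate of $\overline{\chi}$, and we correct it by an element of $\widetilde{G}$. For the second assertion we apply the same argument to the standard Frobenius endomorphism over $\mathbb{F}_{2}$, for which $a=2$.
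\end{proof}

\begin{lem}
Assume that $p$ is odd and $x^{2}\neq1$. Then either $\bG$ has type $E_{6}$, or it has type $A$ and $A_{\bG}(x)$ is trivial. \label{oddp}
\end{lem}

\begin{proof}
By Equation \eqref{Jordan} the conjugacy class of $x$ in $\bG^{*F}$ has odd size. Assume first that $w_{0}=-1$. Lemma \ref{power}, applied to conjugation by an $F$-fixed representative of $w_{0}$ in $\bG^{*}$, shows that inversion preserves this class. It must then have a fixed point there, so that $x^{2}=1$.

It remains to consider the types $D_{l}$ with $l\geq5$ and $A_{l-1}$ with $l\geq3$. As $x$ centralizes a Sylow 2-subgroup, we may assume that it centralizes any given 2-subgroup of $\bG^{*F}$.

In type $D_{l}$ we take the image of the group of diagonal matrices with entries $\pm1$ and determinant 1, in a rational orthogonal basis. A lift $\widehat{x}\in\operatorname{SO}_{2l}$ of $x$ commutes with these matrices up to sign. For a matrix with exactly two entries $-1$, the multiplicities of the eigenvalues show that the sign is $+1$. Hence $\widehat{x}$ is diagonal and orthogonal, and $x^{2}=1$.

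In type $A_{l-1}$ we take the image of the group generated by the diagonal matrices with entries $\pm1$ and a Sylow 2-subgroup $P$ of the permutation matrices, using an orthonormal basis in the unitary case. As before, a lift $\widehat{x}\in\GL_{l}$ is diagonal. Conjugation by an element of $P$ multiplies $\widehat{x}$ by a scalar, which is 1 if this element fixes a coordinate. If $l$ is a power of 2, then $\widehat{x}$ is therefore constant on each of the two halves of the coordinates. The element interchanging the halves shows that the two values agree up to sign, and $x^{2}=1$. Otherwise $\widehat{x}$ is constant on the orbits of $P$, whose sizes are distinct powers of 2. Distinct eigenvalues of $\widehat{x}$ then have distinct multiplicities. Thus $\widehat{x}$ is not conjugate to any other scalar multiple of itself, which means that $A_{\bG}(x)$ is trivial.
\end{proof}

\section{Galois Conjugate Orders \label{Orders}}

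We keep the notation of Section \ref{Lie}, and fix a prime $r\neq p$. Let $s$ be the $r'$-part of $x$. Let $\bL^{*}$ be the smallest Levi subgroup of $\bG^{*}$ containing $C_{\bG^{*}}^{\circ}(s)$, and let $\bL\subseteq\bG$ be dual to it. The rational series whose labels have $r'$-part conjugate to $s$ form a union of $r$-blocks, both in $G$ and in $L$. We denote the corresponding central idempotents by $e_{s}^{G}$ and $e_{s}^{L}$.

Let $J$ be the stabilizer of the pair $(\bL,e_{s}^{L})$ in $G$. Duality identifies $J/L$ with $C_{\bG^{*}}(s)^{F}\bL^{*}/\bL^{*}$. This group embeds into $Z(\bG)$, and its order is prime to $p$ and to $r$. Finally, choose a parabolic subgroup with Levi complement $\bL$, and let $Y$ be the associated Deligne--Lusztig variety.

We shall use the following result from \cite{BR} and Theorem 7.7 of \cite{BDR}. For the role of the cyclicity assumption, see \cite{Ru}.

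\begin{thm}[Bonnaf\'{e}--Dat--Rouquier]
Assume that $J/L$ is cyclic, and let $\cO$ be the ring of integers in a large enough finite extension of $\Q_{r}$. Then $H_{c}^{i}(Y,\cO)e_{s}^{L}$ vanishes for $i\neq\dim Y$. For $i=\dim Y$ it extends to an $(\cO G,\cO J)$-bimodule, which induces a Morita equivalence between $\cO Ge_{s}^{G}$ and $\cO Je_{s}^{L}$. \label{Morita}
\end{thm}

\begin{lem}
The equivalence from Theorem \ref{Morita} is defined over $\breve{\Z}_{r}$. In the direction from $J$ to $G$, it multiplies the dimensions of all the ordinary and modular simple modules by the integer $[G:L]_{p'}/[J:L]$. \label{ratio}
\end{lem}

\begin{proof}
Since $[J:L]$ is prime to $r$, the bimodule is a direct summand of the one induced from its restriction to $G\times L$. The induced bimodule is defined over $\breve{\Z}_{r}$. The residue field of this ring is algebraically closed, so indecomposable lattices over it remain indecomposable over $\breve{\cO}$. The Krull--Schmidt Theorem thus shows that our bimodule descends from $\breve{\cO}$ to $\breve{\Z}_{r}$. It gives a Morita equivalence there by faithful flatness.

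Take an irreducible character $\pi$ of $L$ belonging to $e_{s}^{L}$. As $J/L$ is cyclic, $\operatorname{Ind}_{L}^{J}\pi$ is a sum of distinct characters of equal degrees, of total degree $[J:L]\pi(1)$. The equivalence takes it to $\pm R_{\bL}^{\bG}\pi$, of degree $[G:L]_{p'}\pi(1)$. The centralizer of the label of $\widetilde{\pi}$ is connected, hence contained in $\widetilde{\bL}^{*}$, and thus $\pm R_{\widetilde{\bL}}^{\widetilde{\bG}}\widetilde{\pi}$ is irreducible. Its restriction to $G$ contains $\pm R_{\bL}^{\bG}\pi$, whose constituents therefore also have equal degrees. This gives the ratio for ordinary characters. The modular case follows, because Brauer characters are linear combinations of restrictions of ordinary ones.
\end{proof}

Let $m$ be the order of $s$ modulo $Z(\bL^{*})$. It is prime to $r$.

\begin{prop}
Assume that $Z(\bG)$ is cyclic and that $\chi$ is realizable over $K$. Take $u\in\widehat{\Z}^{\times}$ with $u\equiv1\pmod{m}$ and with trivial component in $\Z_{r}^{\times}$. Then for every prime $\fP$ above $r$, the images of $\breve{R}_{\fP}G$ in the representations with characters $\chi$ and $\chi^{\sigma_{u}}$ are isomorphic $\breve{R}_{\fP}$-algebras. \label{isoord}
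\end{prop}

\begin{proof}
Write $\sigma:=\sigma_{u}$, and let $\Lambda(\psi)$ denote the image of the relevant group algebra over $\breve{R}_{\fP}$ in the representation with character $\psi$. The character $\chi^{\sigma}$ belongs to $e_{s^{u}}^{G}$, and $s^{u}$ gives rise to the same groups $\bL$ and $J$ as $s$. Let $\psi$ and $\psi'$ be the characters of $J$ that correspond to $\chi$ and $\chi^{\sigma}$ under the equivalences for $s$ and $s^{u}$, and let $\pi$ be a constituent of $\psi|_{L}$. Then $\chi$ occurs in $R_{\bL}^{\bG}\pi$. Hence $\chi^{\sigma}$ occurs in $R_{\bL}^{\bG}\pi^{\sigma}$, which means that $\psi'$ lies over $\pi^{\sigma}$.

The degree of $\pi$ divides that of $\psi$, so it is odd by Lemma \ref{ratio}. The label of $\pi$ can be taken to have $r'$-part $s$, and then its $(u-1)$th power is $s^{u-1}\in Z(\bL^{*})$. Lemma \ref{twist} thus gives $\pi^{\sigma}=\lambda\pi^{g}$, with $g\in\widetilde{L}$ and with $\lambda$ defined by $s^{u-1}$. Since $C_{\bG^{*}}(s)^{F}$ fixes $s^{u-1}$, the character $\lambda$ is $J$-invariant. As $J/L$ is cyclic, it extends to a linear character $\widehat{\lambda}$ of $J$.

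Conjugation by $g$ preserves $G$, $\bL$, and $e_{s}^{L}$, so it is an automorphism of $J$. Both $\widehat{\lambda}\psi^{g}$ and $\psi'$ lie over $\pi^{\sigma}$, and they therefore differ by a character of the cyclic group $J/L$. All the linear characters involved have order prime to $r$, and thus take values in $\breve{\Z}_{r}$. We deduce that $\Lambda(\psi)\cong\Lambda(\psi')$.

The two Morita equivalences pass to the corresponding quotient algebras. Combining them with this isomorphism, we obtain a Morita equivalence between $\Lambda(\chi)$ and $\Lambda(\chi^{\sigma})$, which preserves the dimensions of the simple modules by Lemma \ref{ratio}. Over $\breve{R}_{\fP}$, these dimensions are the multiplicities of the indecomposable projective modules in the regular module. Hence the equivalence takes the regular module to the regular module, and the two algebras are isomorphic.
\end{proof}

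\begin{thm}
Let $E\subseteq\GL(V)$ be the image of an absolutely irreducible representation of $G$ of odd degree. If $N$ is divisible by 4 and by $p$, then $E$ is strongly integral. \label{LieThm}
\end{thm}

\begin{proof}
Galois conjugate characters have the same kernel, so an automorphism of $G$ that takes $\chi$ to a Galois conjugate descends to $E$. If $x^{2}=1$ then $x^{u-1}=1$ for every $u$. Lemma \ref{twist} then shows that all the Galois conjugates of $\chi$ are $\widetilde{G}$-conjugates, and Corollary \ref{autconj} applies.

By Lemma \ref{oddp} we may thus assume that $p=2$, or that $\bG$ has type $E_{6}$, or that it has type $A$ with trivial $A_{\bG}(x)$. In each case $Z(\bG)$ is cyclic and $A_{\bG}(x)$ has odd order. Corollary \ref{Chev} provides the automorphism $\iota$ for Proposition \ref{crit}, and we check the conditions at the primes.

For $u\in\Z_{p}^{\times}$ we have $x^{u-1}=1$. By Lemma \ref{twist} the inertia group at $p$ therefore acts on the $\widetilde{G}$-orbit of $\chi$, which has odd size. This action commutes with the transitive action of $\widetilde{G}$, so all its orbits have the same size, which must be odd. This size is the ramification index of $p$ in $\Q(\chi)$. The ramification index of $p$ in $K$ is even by the assumption on $N$, and thus condition $(a)$ holds at $p$.

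For $r\neq p$, Lemma \ref{Gamma}, Proposition \ref{isoord}, and Corollary \ref{Chev} show that $\Gamma_{r}$ contains every $u\equiv\pm1\pmod{m}$. Now, $s$ is isolated in $\bL^{*}$. In an adjoint simple group, the order of an isolated element is 1 or a coefficient of the highest root (see \cite{Bo}). This order is thus 1 in type $A$, it is at most 6 in general, and it equals 5 only in type $E_{8}$. As $\bL^{*}$ has at most one simple factor that is not of type $A$, either $m\in\{1,2,3,4,6\}$, or $m=5$ and $\bG$ has type $E_{8}$. In the first case every unit modulo $m$ is $\pm1$. In the second case $p=2$, and Corollary \ref{Chev} puts a generator of $(\Z/5\Z)^{\times}$ in the image of $\Gamma_{r}$. Hence condition $(b)$ holds at $r$.
\end{proof}

\section{Integral Bases for Finite Groups \label{General}}

Let $E\subseteq\GL(V)$ be quasisimple and absolutely irreducible. Its center consists of scalars of determinant 1, so it is cyclic of odd order. By the classification and the list of Schur multipliers in \cite{At}, either $E$ is covered by Corollary \ref{autconj} or Theorem \ref{LieThm}, or $E/Z(E)$ is one of the 26 sporadic groups, or $E$ appears in the following table.
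\[\begin{array}{l|l}
E & K_{0} \\ \hline
{}^{2}G_{2}(q),\ q=3^{2a+1}\geq27 & \Q(\sqrt{-3}) \\
{}^{2}F_{4}(2)' & \Q(\sqrt{-1}) \\
3.A_{6} & \Q(\sqrt{-3},\sqrt{5}) \\
3.A_{7},\ 3_{1}.U_{4}(3),\ 3_{2}.U_{4}(3) & \Q(\sqrt{-3},\sqrt{-7}) \\
3.G_{2}(3),\ 3.\Omega_{7}(3) & \Q(\sqrt{-3},\sqrt{13})
\end{array}\]
By \cite{War} and \cite{At}, the field $K_{0}$ contains the values of the characters of odd degree in the first two rows, and of all the characters in the other rows.

\begin{prop}
Let $E\subseteq\GL(V)$ be quasisimple and absolutely irreducible, with $E/Z(E)$ not sporadic. If $N$ is divisible by 4 and by the exponent of $E$, then $E$ is strongly integral. \label{qs}
\end{prop}

\begin{proof}
Only the groups in the table remain. Each field $K_{0}$ is contained in $K$, and its class number is a power of 2. By Proposition \ref{descent} it suffices to show that $\chi$ has Schur index 1. We use the following standard facts from \cite{Ya}: If the index is $j$ then $\zeta_{j}\in\Q(\chi)$, and the odd part of the local index at a prime $r$ divides $r-1$. As the index divides $d$, it is thus 1 for ${}^{2}F_{4}(2)'$ and divides 3 in the other cases. Moreover, we only have to consider the primes $r\equiv1\pmod{3}$ that divide $|E|$.

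For the triple covers such a prime is 7 or 13, and it divides $|E|$ once. The decomposition numbers are therefore 0 or 1, and $\chi$ appears with multiplicity 1 in an indecomposable projective module. All the Brauer characters take values in $K_{0}$, so this module is defined over the completion of $K_{0}$. As $[K_{0}:\Q]$ is a power of 2, the local index is 1.

The irrational characters of odd degree of ${}^{2}G_{2}(q)$ are the unipotent ones of degrees $\frac{q-1}{2}\sqrt{q/3}\,(q+1\pm\sqrt{3q})$. By \cite{War}, such a character takes one of the values $\pm1$ on a generator of the torus $\bT^{F}$ of order $q+1\mp\sqrt{3q}$. This value is its multiplicity in $R_{\bT}^{1}$, which is a virtual representation over $\Q_{r}$ for every $r\neq3$. Hence the local index is again 1.
\end{proof}

\begin{prop}
There is an absolute constant $c$, divisible by 4, with the following property. If $c$ divides $N$, then every absolutely irreducible quasisimple $E\subseteq\GL(V)$ with $E/Z(E)$ sporadic is strongly integral. \label{spor}
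\end{prop}

\begin{proof}
There are finitely many pairs $(E,\chi)$, so it suffices to find a constant for one of them. Realize $\chi$ over $K_{0}:=\Q(\zeta_{|E|})$, and take a central lattice there. Its Steinitz class contains a prime $\mathfrak{r}$ of degree 1 that does not divide $|E|$. The rational prime $r$ under $\mathfrak{r}$ is congruent to 1 modulo $|E|$, hence also modulo $d$. If $r|E|$ divides $N$, then the ramification index of $\mathfrak{r}$ in $K$ is a multiple of $r-1$. Thus $\mathfrak{r}R$ is a $d$th power, and Proposition \ref{descent} applies.
\end{proof}

\smallskip

We can now pass to arbitrary groups. The point to be checked is that the groups produced by Clifford theory do not require additional roots of unity.

\begin{prop}
Let $G\subseteq\GL(V)$ be finite and absolutely irreducible, of exponent dividing $N$. Let $\mathcal{S}$ be the set of non-Abelian composition factors of the subgroups of odd index in $G$. Assume that every absolutely irreducible quasisimple group of odd degree over $K$, with exponent dividing $N$ and simple quotient in $\mathcal{S}$, is strongly integral. Then $G$ preserves a free lattice. \label{reduce}
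\end{prop}

\begin{proof}
We argue by induction on $d$, the case $d=1$ being clear. The set $\mathcal{S}$ does not grow when we pass to a subgroup of odd index, a quotient, or a central extension. In particular we may replace $G$ by $\mu_{N}G$, whose center is $\mu_{N}$. Note that $K$ is a splitting field for all the subgroups of $G$, by Brauer's theorem.

If the restriction of $V$ to some normal subgroup is not isotypic, then $V$ is induced from an absolutely irreducible representation of a proper subgroup. The degree and the index both divide $d$, so they are odd. The induction hypothesis gives a free lattice for the subgroup, and the induced lattice is free.

We may thus assume that all these restrictions are isotypic. Let $M/\mu_{N}$ be a minimal normal subgroup of $G/\mu_{N}$. Then $V=W\otimes W'$, where $M$ acts absolutely irreducibly on $W$ and trivially on $W'$. We have $\dim W>1$, since $M$ does not consist of scalars. Given $g\in G$, the representation $W$ extends to $M\langle g\rangle$ because the quotient is cyclic, and the extension is defined over $K$ by Brauer's theorem. Therefore
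\begin{equation}
g=x_{g}\otimes y_{g},\qquad\text{with}\quad x_{g}\in\GL(W),\quad y_{g}\in\GL(W'),\quad x_{g}^{N}=y_{g}^{N}=1. \label{factor}
\end{equation}
The element $x_{g}x_{h}x_{gh}^{-1}$ is a scalar whose determinant is a root of unity, so it lies in $\mu_{N}$. Hence the sets $\mu_{N}x_{g}$ for $g\in G$ form a group. It is absolutely irreducible, its exponent divides $N$, and it is a central extension of a quotient of $G$. The same holds for the $y_{g}$. If $\dim W'>1$ then the induction hypothesis applies to both groups, and we take the tensor product of the two free lattices.

Assume now that $V=W$, and first that $M/\mu_{N}$ is an elementary Abelian $r$-group. Its order is then $d^{2}$, so $r$ is odd. For $g\in M$ the scalar $g^{r}$ has order dividing $N/r$, and is thus an $r$th power in $\mu_{N}$. It follows that $E:=\{g\in M\,|\,g^{r}=1\}$ is an extraspecial group of exponent $r$ with $M=\mu_{N}E$. We have $G\subseteq\cN(E)$, and Corollary \ref{Heis} gives the lattice.

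Otherwise $M=\mu_{N}E_{1}\cdots E_{t}$, where the $E_{i}$ are commuting quasisimple groups that $G$ permutes transitively. The $K$-span of $E_{i}$ is a matrix algebra $\End(V_{i})$, and $\End(V)$ is the tensor product of these algebras. By assumption, $\cN(E_{1})\subseteq\GL(V_{1})$ preserves a free lattice $L_{1}$. The argument for Equation \eqref{factor} shows that every element of $N_{G}(E_{1})$ acts on $\End(V_{1})$ as conjugation by an element of $\cN(E_{1})$. It thus preserves the order $\End(L_{1})$, which is a matrix ring over $R$.

The $G$-conjugates of this order therefore give exactly one order in each $\End(V_{i})$. Their tensor product is normalized by $G$ and is isomorphic to $\operatorname{M}_{d}(R)$, so it equals $\End(L)$ for a free lattice $L$. For $g\in G$ we get $gL=\mathfrak{a}L$ for a fractional ideal $\mathfrak{a}$, and $\mathfrak{a}=R$ because $g$ has finite order.
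\end{proof}

\begin{thm}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group of exponent $n$, and set $N:=\operatorname{lcm}(c,n)$. Then every irreducible complex representation of $G$ of odd degree has a basis in which $G$ acts by matrices over $\Z[\zeta_{N}]$. If no composition factor of $G$ is one of the 26 sporadic groups, then the same holds with $N:=\operatorname{lcm}(4,n)$. \label{main}
\end{thm}

\begin{proof}
The representation is defined over $K$ by Brauer's theorem. With $c$ from Proposition \ref{spor}, the first assertion follows from Propositions \ref{qs}, \ref{spor}, and \ref{reduce}.

For the second one, it suffices to show that if $G$ has no sporadic composition factor, then neither does any subgroup $H$ of odd index. We use induction on $|G|$. If $G$ has a proper non-trivial normal subgroup $M$, we apply the induction hypothesis to $H\cap M\subseteq M$ and to $HM/M\subseteq G/M$. If $G$ is simple and $H$ is proper, we apply it to a maximal subgroup containing $H$. This is allowed by the classification of the maximal subgroups of odd index in \cite{LS} and \cite{Ka}, according to which, in an alternating group or a simple group of Lie type, the non-Abelian composition factors of such a subgroup are alternating or of Lie type. The maximal subgroups of odd index in ${}^{2}F_{4}(2)'$ are solvable \cite{At}.
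\end{proof}

\begin{cor}
If $G$ has no sporadic composition factor, then all its irreducible representations of odd degree can be written over $\Z[\zeta_{|G|}]$. \label{order}
\end{cor}

\begin{proof}
The order of a non-solvable group is divisible by 4, so Theorem \ref{main} applies. For a solvable group the set $\mathcal{S}$ is empty, and we use Proposition \ref{reduce} with $N=\operatorname{lcm}(2,n)$, for which $R=\Z[\zeta_{n}]$.
\end{proof}

\begin{rmk}
In odd degree, the difference between Theorem \ref{main} and the integral form of Brauer's theorem has two sources. One is the factor 4, which we need only in order to make 2 ramify in $K$ for groups of Lie type in characteristic 2. All of these groups except $\operatorname{SL}_{2}(2^{f})$ already have elements of order 4. The other is the finite list of characters in Proposition \ref{spor}. By Proposition \ref{descent}, no auxiliary prime is needed for those that have Schur index 1 and whose degree is prime to the class number of $\Q(\chi)$. We have not decided the remaining ones. In even degree the method does not apply as it stands, since the discriminant determines only the square of the Steinitz class, and some characters are not taken to their complex conjugates by any automorphism.
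\end{rmk}

\end{document}
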